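\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the minimax rate for the common shape\\ of randomly shifted curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic function is to be recovered from $n$ noisy copies, each translated by an unobserved random shift of known density. According to a theorem of Bigot and Gadat, if the Fourier coefficients of this density decay like $|\ell|^{-\nu}$, then the minimax quadratic risk over a Besov ball of smoothness $s>2\nu+1$ is of order $n^{-2s/(2s+2\nu+1)}$. We give a short and self-contained proof. For the lower bound, each candidate function is compared with pure noise. The second moment of the likelihood ratio is then explicit, and no expansion of the likelihood is needed. For the upper bound, the empirical wavelet coefficients are seen to be sub-Gaussian, and one soft thresholding estimator serves for all Besov indices. In both parts the shifts are handled by Hoeffding's lemma alone. The resulting bounds hold for every $n$, every $\nu>0$ and every $s>\nu+1/2$, and they match with no logarithmic factor.
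\end{abstract}

\section{Introduction}

\subsection{Model and objectives}

Repeated recordings of a signal often share a shape but not a time origin, so that averaging them blurs the shape. A basic model for such functional data is
\begin{equation}\label{model}
dY_m(x)=f(x-\tau_m)\,dx+\eps\,dW_m(x),\qquad x\in[0,1],\quad m=1,\ldots,n.
\end{equation}
Here $f$ is unknown and belongs to the space $L^2$ of real $1$-periodic functions that are square integrable on $[0,1]$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The noise level $\eps>0$ is fixed, and the $W_m$ are independent standard Brownian motions. The shifts $\tau_m$ are unobserved, independent of the $W_m$, and i.i.d.\ with a known density $g$ on $\R$. For an estimator $\hat f_n$, that is, a measurable function of $(Y_1,\ldots,Y_n)$ with values in $L^2$, and for a class $\mathcal F\subset L^2$, put
\[
\Risk(\hat f_n,f)=\E\|\hat f_n-f\|^2,\qquad
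\Risk_n(\mathcal F)=\inf_{\hat f_n}\,\sup_{f\in\mathcal F}\Risk(\hat f_n,f).
\]
The main theorem of Bigot and Gadat \cite{BG} gives the order of $\Risk_n(\mathcal F)$ when $\mathcal F$ is a Besov ball. Our aim is to prove it by a short argument.

\subsection{Previous work on the shifted curves model}

The lower bound in \cite{BG} uses Assouad's method, which compares two neighboring vertices of a hypercube of functions. Under either vertex the data follow a Gaussian mixture. The logarithm of the ratio of the two mixture densities is expanded, and the resulting terms are treated by several concentration inequalities. The condition $s>2\nu+1$ makes the third order remainder negligible. The upper bound in \cite{BG} combines the inequalities of Rosenthal and Bernstein with the analysis of wavelet deconvolution in \cite{JKPR}. It is adaptive and carries a logarithmic factor.

Assouad's method was later adapted to compact Lie groups \cite{BCG}, under the analogous smoothness condition, and to shifted Poisson processes \cite{BGKM}. Adaptive estimators over Sobolev balls are built in \cite{BGM}, where the lower bound is taken from \cite{BG}. For unknown $g$, which is a different problem, a lower bound based on Fano's lemma appears in \cite{BoG}.

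Finite-dimensional versions of (\ref{model}) are studied under the name of multi-reference alignment \cite{ABLPSS,BNR,DFZ,PWBRS}. There the $\chi^2$ divergence between two mixtures is bounded through a series of moment tensors. These computations are the closest precedent for our lower bound. We need only their easiest case, in which one of the two laws is pure noise and the divergence is given by an identity familiar from signal detection \cite{IS}.

\subsection{Main result}

Let $\gamma_\ell=\int_\R e^{-2i\pi\ell x}g(x)\,dx$ for $\ell\in\Z$. We make a single assumption on $g$.

\begin{ass}\label{ass}
There are $\nu>0$ and $0<C_{\min}\le C_{\max}$ such that
\[
C_{\min}|\ell|^{-\nu}\le|\gamma_\ell|\le C_{\max}|\ell|^{-\nu}\qquad\text{for all }\ell\ne0.
\]
\end{ass}

The Besov balls $B^s_{p,q}(A)$ are defined in Section \ref{sec:meyer}.

\begin{theo}\label{theo:main}
Let Assumption \ref{ass} hold, and let $1\le p,q\le\infty$, $A>0$ and $s>\nu+1/2$. There are constants $0<M_1\le M_2<\infty$ such that, for every $n\ge1$,
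\[
M_1\,n^{-2s/(2s+2\nu+1)}\le\Risk_n\bigl(B^s_{p,q}(A)\bigr)\le M_2\,n^{-2s/(2s+2\nu+1)}.
\]
\end{theo}

This contains Theorem 1 of \cite{BG}, which asserts the same rate when $s>2\nu+1$, $s\ge1/\min(2,p)$ and $g(x)\le C/(1+|x|^\alpha)$ for some $\alpha>1$. That theorem is derived in \cite{BG} from a lower bound stated for $\nu>1/2$ and an upper bound that exceeds the rate by a power of $\log n$. Neither limitation arises here. We also recover the adaptive upper bound of \cite{BG} throughout the range of Theorem \ref{theo:main}.

The proof takes three standard results for granted: the existence of the Meyer wavelet basis, the Cameron--Martin formula and Hoeffding's lemma. Each is stated before it is used.

\subsection{Fourier analysis and the role of the shifts}

Write $f_t=f(\cdot-t)$ and $\theta_\ell(f)=\int_0^1e^{-2i\pi\ell x}f(x)\,dx$, and let $\tau$ have density $g$. The mean signal is $\E f_\tau=f\star g$, and
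\begin{equation}\label{eq:conv}
\theta_\ell(f\star g)=\gamma_\ell\,\theta_\ell(f).
\end{equation}
If each $f_{\tau_m}$ were replaced by its mean, (\ref{model}) would be an ordinary deconvolution problem. To control the difference we use only that shifts preserve the norm, so that $|\langle u,f_\tau\rangle|\le\|u\|\,\|f\|$ for every $u\in L^2$. Bounded variables obey Hoeffding's lemma \cite[Lemma 2.2]{BLM}: if $|X|\le b$, then
\begin{equation}\label{eq:hoeffding}
\E e^{\lambda X}\le\exp\bigl(\lambda\,\E X+\lambda^2b^2/2\bigr)\qquad\text{for all }\lambda\in\R.
\end{equation}
We apply (\ref{eq:hoeffding}) twice. In the upper bound, $u$ is a deconvolved wavelet. In the lower bound, $u$ is a second, independently shifted copy of $f$.

\subsection{Organization of the paper}

Section \ref{sec:upper} describes the estimator and states the upper bounds. Section \ref{sec:lower} states the lower bound and the two propositions behind it. Section \ref{sec:conclusion} has some closing remarks. The Appendix contains the proofs.

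\section{Soft thresholding with Meyer wavelets and upper bounds over Besov balls}\label{sec:upper}

\subsection{The periodized Meyer basis and Besov balls}\label{sec:meyer}

The constant function $1$ and the periodized Meyer wavelets $\psi_{j,k}$, for $j\ge0$ and $0\le k<2^j$, form an orthonormal basis of $L^2$. The Fourier coefficients of $\psi_{j,k}$ vanish outside
\[
\Omega_j=\{\ell\in\Z:\ 2^j/3\le|\ell|\le2^{j+2}/3\};
\]
see \cite[Sections 4.2 and 9.3]{Dau} or \cite{JKPR}. No other property of this basis is needed. We write $\Pi_j$ for the orthogonal projection onto the frequencies in $\Omega_j$. It commutes with shifts.

Put $c_0=\langle f,1\rangle$ and $\beta_{j,k}=\langle f,\psi_{j,k}\rangle$. As in \cite{BG}, the ball $B^s_{p,q}(A)$ consists of the $f\in L^2$ such that
\[
|c_0|+\Biggl(\sum_{j\ge0}2^{j(s+1/2-1/p)q}\Bigl(\sum_k|\beta_{j,k}|^p\Bigr)^{q/p}\Biggr)^{1/q}\le A,
\]
with the usual reading when $p$ or $q$ is infinite. Starting the basis at another fixed coarse level gives an equivalent norm. This changes nothing below, because $A$ is arbitrary. By H\"older's inequality, whatever $p$ and $q$ are, every $f\in B^s_{p,q}(A)$ satisfies
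\begin{equation}\label{eq:l1}
|c_0|\le A\qquad\text{and}\qquad\sum_k|\beta_{j,k}|\le A\,2^{-j(s-1/2)}\quad\text{for all }j\ge0.
\end{equation}
The upper bounds use only (\ref{eq:l1}), so no cases have to be distinguished.

\subsection{Estimation by soft thresholding}

We use the empirical coefficients of \cite{BG,JKPR}. Let $u_{j,k}$ be the trigonometric polynomial with $\theta_\ell(u_{j,k})=\theta_\ell(\psi_{j,k})/\overline{\gamma_\ell}$. It is real because $\gamma_{-\ell}=\overline{\gamma_\ell}$. Parseval's identity, (\ref{eq:conv}) and Assumption \ref{ass} give
\begin{equation}\label{eq:u}
\langle u_{j,k},f\star g\rangle=\beta_{j,k}
\qquad\text{and}\qquad
\frac{\|u_{j,k}\|}{\sqrt n}\le\sigma_j:=\frac{2^{(j+1)\nu}}{C_{\min}\sqrt n}.
\end{equation}
Define
\[
\hat c_0=\frac1n\sum_{m=1}^n\int_0^1dY_m,\qquad
\hat\beta_{j,k}=\frac1n\sum_{m=1}^n\int_0^1u_{j,k}\,dY_m.
\]
Let $S_t(y)=\operatorname{sign}(y)(|y|-t)_+$ be the soft thresholding map. Given thresholds $t_j\ge0$, the estimator is
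\begin{equation}\label{eq:est}
\hat f_n=\hat c_0+\sum_{j\ge0}\sum_kS_{t_j}(\hat\beta_{j,k})\,\psi_{j,k}.
\end{equation}
We set $\hat f_n=0$ if this series diverges in $L^2$. For the thresholds used below, the proofs show that this event has probability zero.

The first proposition says that the shifts cost no more than some extra Gaussian noise would. The second is the usual risk bound for soft thresholding that follows from such a tail estimate.

\begin{prop}\label{prop:tail}
Let $f\in L^2$, $j\ge0$ and $v\ge\eps^2+\|\Pi_jf\|^2$. For all $k$ and all $x\ge0$,
\[
\PP\bigl(|\hat\beta_{j,k}-\beta_{j,k}|>x\bigr)\le2\exp\bigl(-x^2/(2v\sigma_j^2)\bigr).
\]
\end{prop}

\begin{prop}\label{prop:soft}
In the same setting, for all $t\ge0$,
\begin{equation}\label{eq:soft}
\sum_k\E\bigl(S_t(\hat\beta_{j,k})-\beta_{j,k}\bigr)^2
\le2\sum_k\min(\beta_{j,k}^2,4t^2)+8v\,2^j\sigma_j^2\exp\bigl(-t^2/(2v\sigma_j^2)\bigr).
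\end{equation}
\end{prop}

Let $J\ge0$ be the real number defined by
\begin{equation}\label{eq:J}
2^{J(2s+2\nu+1)}=n,\qquad\text{so that}\qquad2^{-2Js}=n^{-2s/(2s+2\nu+1)}.
\end{equation}
We leave the levels $j\le J$ untouched and let the threshold grow beyond $J$. This way of avoiding a logarithmic loss goes back to Delyon and Juditsky \cite{DeJ}; see also \cite{Don,DJ}.

\begin{theo}\label{theo:upper}
Under the hypotheses of Theorem \ref{theo:main}, the estimator (\ref{eq:est}) with $t_j=\sigma_j(j-J)_+$ satisfies, for some constant $M_2$ and every $n\ge1$,
\[
\sup_{f\in B^s_{p,q}(A)}\Risk(\hat f_n,f)\le M_2\,n^{-2s/(2s+2\nu+1)}.
\]
\end{theo}

These thresholds depend on $s$. The next result is not needed for Theorem \ref{theo:main}. It shows that thresholds free of $s$, $p$, $q$ and $A$ give the adaptive rate found in \cite{BG}.

\begin{theo}\label{theo:adaptive}
Under the hypotheses of Theorem \ref{theo:main}, the estimator (\ref{eq:est}) with $t_j=2\eps\sigma_j\sqrt{(2\nu+1)j}$ satisfies, for some constant $M_3$ and every $n\ge2$,
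\[
\sup_{f\in B^s_{p,q}(A)}\Risk(\hat f_n,f)\le M_3\Bigl(\frac{\log n}{n}\Bigr)^{2s/(2s+2\nu+1)}.
\]
\end{theo}

\section{Minimax lower bound}\label{sec:lower}

\begin{theo}\label{theo:lower}
Let Assumption \ref{ass} hold, and let $1\le p,q\le\infty$, $A>0$ and $s\ge\nu$. There is a constant $M_1>0$ such that, for every $n\ge1$,
\[
\Risk_n\bigl(B^s_{p,q}(A)\bigr)\ge M_1\,n^{-2s/(2s+2\nu+1)}.
\]
\end{theo}

We use the same hypercube of functions as \cite{BG}, but we never compare two of its vertices. Each vertex is compared with the center $f=0$. Under that hypothesis the shifts have no effect on the data, so no mixture appears in the denominator of the likelihood ratio. Let $\PP_f$ be the law of $(Y_1,\ldots,Y_n)$ in (\ref{model}), and let $\E_0$ denote expectation under $\PP_0$.

\begin{prop}\label{prop:second}
For every real trigonometric polynomial $f$, the likelihood ratio $L_f=d\PP_f/d\PP_0$ exists and satisfies
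\begin{equation}\label{eq:second}
\log\E_0L_f^2\le n\Bigl(\frac{\|f\star g\|^2}{\eps^2}+\frac{\|f\|^4}{2\eps^4}\Bigr).
\end{equation}
\end{prop}

The first term is the exact value in ordinary deconvolution, and the second accounts for the shifts. The bound need not be small. It only has to be a small multiple of the dimension of the cube, as the next proposition shows.

\begin{prop}\label{prop:cube}
Let $P_\omega$, $\omega\in\{-1,1\}^d$, be probability measures with densities $L_\omega$ with respect to a probability measure $Q$. Suppose that $\log\int L_\omega^2\,dQ\le B$ for all $\omega$. Then every measurable $\hat\omega$ with values in $\R^d$ satisfies
\[
\max_\omega\int|\hat\omega-\omega|^2\,dP_\omega\ge\frac d3-B,
\]
where $|\cdot|$ is the Euclidean norm.
\end{prop}

This is an inequality of Fano type, and its principle is not new. Versions with the $\chi^2$ divergence are in \cite{CGZ,Gun}, versions without a packing set in \cite{DW}, and versions with exponential moments of the loss in \cite{Zha}. The form above has a direct proof, which we include.

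\section{Conclusions and future work}\label{sec:conclusion}

In Theorem \ref{theo:main} the shifts matter only through the mean $f\star g$ and the identity $\|f_\tau\|=\|f\|$. The two smoothness conditions have plain meanings. When $s\ge\nu$, the second term of (\ref{eq:second}) is at most of the order of the first on the hypercube. When $s>\nu+1/2$, the $\ell^1$ norms in (\ref{eq:l1}) decay faster than the noise levels $\sigma_j$ grow. We make no claim about the minimax rate for $s<\nu$, where the quadratic statistics of the curves may become informative, or about the case of an unknown density $g$.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

The letter $C$ stands for finite constants that depend only on $s$, $A$, $\eps$, $\nu$ and $C_{\min}$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Combine Theorems \ref{theo:upper} and \ref{theo:lower}.
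\end{proof}

\subsection*{A.1\quad Proofs of the upper bounds}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Write $u=u_{j,k}$. Then $\hat\beta_{j,k}$ is the average of $n$ independent copies of $\langle u,f_\tau\rangle+\eps\int_0^1u\,dW$. The first summand has mean $\beta_{j,k}$ by (\ref{eq:u}). It equals $\langle u,(\Pi_jf)_\tau\rangle$, so it is bounded in absolute value by $\|u\|\,\|\Pi_jf\|$. The second summand is independent of the first and has law $N(0,\eps^2\|u\|^2)$. Hence (\ref{eq:hoeffding}) gives, for all $\lambda\in\R$,
\[
\E e^{\lambda(\hat\beta_{j,k}-\beta_{j,k})}
\le\exp\Bigl(\frac{\lambda^2\|u\|^2(\|\Pi_jf\|^2+\eps^2)}{2n}\Bigr)
\le e^{\lambda^2v\sigma_j^2/2}.
\]
Apply Markov's inequality with $\lambda=\pm x/(v\sigma_j^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:soft}]
Write $\beta=\beta_{j,k}$, $\xi=\hat\beta_{j,k}-\beta$ and $w=v\sigma_j^2$. Let $\xi'$ be the point of $[-t,t]$ nearest to $\xi$. The number $S_t(\beta+\xi')$ lies between $0$ and $\beta$, and within $2t$ of $\beta$. Since $S_t$ is $1$-Lipschitz,
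\[
|S_t(\beta+\xi)-\beta|\le\min(|\beta|,2t)+(|\xi|-t)_+.
\]
By Proposition \ref{prop:tail} and $(t+x)^2\ge t^2+x^2$,
\[
\E(|\xi|-t)_+^2=\int_0^\infty2x\,\PP(|\xi|>t+x)\,dx\le4w\,e^{-t^2/(2w)}.
\]
Now use $(a+b)^2\le2a^2+2b^2$ and sum over the $2^j$ values of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:upper}]
Since $s>1/2$, (\ref{eq:l1}) gives $\|f\|\le|c_0|+\sum_{j,k}|\beta_{j,k}|\le C$. So one constant $v$ is admissible in (\ref{eq:soft}) for all $j$ and all $f\in B^s_{p,q}(A)$. Also, $\min(\beta^2,4t^2)\le2t|\beta|$, so that
\begin{equation}\label{eq:signal}
2\sum_k\min(\beta_{j,k}^2,4t_j^2)\le4A\,t_j\,2^{-j(s-1/2)}.
\end{equation}
By (\ref{eq:J}), $\sigma_j=C\,2^{\nu(j-J)}2^{-J(s+1/2)}$. Substituting this and $t_j=\sigma_j(j-J)_+$ in (\ref{eq:soft}) and (\ref{eq:signal}), we find that level $j$ contributes at most $C\,2^{-2Js}H(j-J)$ to the risk, where
\[
H(x)=x_+\,2^{-(s-\nu-1/2)x}+2^{(2\nu+1)x}\exp\bigl(-x_+^2/(2v)\bigr).
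\]
As $s>\nu+1/2$, there is $\delta>0$ with $H(x)\le Ce^{-\delta|x|}$ on $\R$. Thus $\sum_jH(j-J)$ is bounded uniformly in $J$. Finally, $\E(\hat c_0-c_0)^2=\eps^2/n\le\eps^22^{-2Js}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:adaptive}]
The projection $\Pi_j$ annihilates the constants and every $\psi_{i,k}$ with $i<j-2$. Hence $\|\Pi_jf\|\le C2^{-j(s-1/2)}$ by (\ref{eq:l1}), and $v=2\eps^2$ is admissible for all $j\ge j_*$, where $j_*$ depends only on $s$, $A$ and $\eps$. For these levels the last term of (\ref{eq:soft}) is at most $Cn^{-1}(2/e)^{(2\nu+1)j}$. For each of the finitely many other levels it is at most $C/n$, with $v$ chosen as in the previous proof. These terms and the error of $\hat c_0$ therefore add up to at most $C/n$.

Define $K>0$ by $2^{K(2s+2\nu+1)}=n/\log n$, so that $K+1\le C\log n$ and $1/n\le C2^{-2Ks}$. Bound the first term on the right of (\ref{eq:soft}) by $8\cdot2^jt_j^2$ when $j\le K$, and by (\ref{eq:signal}) when $j>K$. The sum over $j$ is then at most
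\[
\frac Cn\sum_{j\le K}j\,2^{j(2\nu+1)}+\frac C{\sqrt n}\sum_{j>K}\sqrt j\,2^{-j(s-\nu-1/2)}
\le C\,\frac{\log n}n\,2^{K(2\nu+1)}+C\sqrt{\frac{\log n}n}\,2^{-K(s-\nu-1/2)}.
\]
Both terms on the right equal $C\,2^{-2Ks}$, which is the stated rate.
\end{proof}

\subsection*{A.2\quad Proof of the lower bound}

\begin{proof}[Proof of Proposition \ref{prop:second}]
The Cameron--Martin formula states that, for $h\in L^2$, the law of the process $dY=h\,dx+\eps\,dW$ has density
\[
\Lambda_h(Y)=\exp\Bigl(\frac1{\eps^2}\int_0^1h\,dY-\frac{\|h\|^2}{2\eps^2}\Bigr)
\]
with respect to the law of $\eps W$. Averaging over the shifts gives $L_f=\prod_{m=1}^n\int_\R\Lambda_{f_t}(Y_m)\,g(t)\,dt$. Under $\PP_0$ the $Y_m$ are independent and $\int(h+h')\,dY_m$ has law $N(0,\eps^2\|h+h'\|^2)$. Therefore $\E_0[\Lambda_h(Y_m)\Lambda_{h'}(Y_m)]=\exp(\langle h,h'\rangle/\eps^2)$, and by Fubini's theorem
\[
\E_0L_f^2=\Bigl(\E\exp\bigl(\langle f_\tau,f_{\tau'}\rangle/\eps^2\bigr)\Bigr)^n,
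\]
where $\tau$ and $\tau'$ are independent with density $g$. The variable $\langle f_\tau,f_{\tau'}\rangle$ has mean $\|f\star g\|^2$ and is bounded in absolute value by $\|f\|^2$. Apply (\ref{eq:hoeffding}) with $\lambda=\eps^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cube}]
For real $y$, one of $|y-1|$ and $|y+1|$ is at least $1$. So for every $x\in\R^d$,
\begin{equation}\label{eq:cube}
2^{-d}\sum_\omega e^{-|x-\omega|^2}
=\prod_{k}\frac{e^{-(x_k-1)^2}+e^{-(x_k+1)^2}}2
\le\Bigl(\frac{1+e^{-1}}2\Bigr)^d\le e^{-d/3}.
\end{equation}
Let $\mu$ be the product of the uniform law on $\{-1,1\}^d$ and $Q$. Then $L_\omega\,d\mu$ is a probability measure, and $R=\int|\hat\omega-\omega|^2L_\omega\,d\mu$ is the average over $\omega$ of the risks to be bounded. We may assume that $R$ is finite. Jensen's inequality, the Cauchy--Schwarz inequality and (\ref{eq:cube}) with $x=\hat\omega$ give, in this order,
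\[
e^{-R}\le\Bigl(\int e^{-|\hat\omega-\omega|^2/2}L_\omega\,d\mu\Bigr)^2
\le\int L_\omega^2\,d\mu\int e^{-|\hat\omega-\omega|^2}\,d\mu\le e^{B-d/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
Take $j=\lceil J\rceil$ with $J$ as in (\ref{eq:J}), and put $d=2^j$. Then $n\le d^{2s+2\nu+1}$ and $d\le2^{J+1}$. For $0<a\le A$ and $\omega\in\{-1,1\}^d$, let
\[
f_\omega=a\,d^{-s-1/2}\sum_{k=0}^{d-1}\omega_k\psi_{j,k}.
\]
This trigonometric polynomial has Besov norm $a$, so it lies in $B^s_{p,q}(A)$. Its frequencies satisfy $|\ell|\ge d/3$, so (\ref{eq:conv}) and Assumption \ref{ass} yield
\[
\|f_\omega\|^2=a^2d^{-2s},\qquad\|f_\omega\star g\|^2\le9^\nu C_{\max}^2\,a^2d^{-2s-2\nu}.
\]
By Proposition \ref{prop:second},
\[
\log\E_0L_{f_\omega}^2\le d\Bigl(\frac{9^\nu C_{\max}^2a^2}{\eps^2}+\frac{a^4d^{-2(s-\nu)}}{2\eps^4}\Bigr).
\]
Since $s\ge\nu$, we can fix $a$, independently of $n$, so small that the right side is at most $d/6$.

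Given any estimator $\hat f_n$, set $\hat\omega_k=a^{-1}d^{s+1/2}\langle\hat f_n,\psi_{j,k}\rangle$. Bessel's inequality gives $\|\hat f_n-f_\omega\|^2\ge a^2d^{-2s-1}|\hat\omega-\omega|^2$. Proposition \ref{prop:cube} with $P_\omega=\PP_{f_\omega}$, $Q=\PP_0$ and $B=d/6$ now shows that
\[
\max_\omega\Risk(\hat f_n,f_\omega)\ge a^2d^{-2s-1}\cdot\frac d6\ge\frac{a^2}{6\cdot4^s}\,n^{-2s/(2s+2\nu+1)}.\qedhere
\]
\end{proof}

\end{document}
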